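\documentclass[10pt,reqno]{amsart}
\usepackage[scale=0.73]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\theoremstyle{remark}
\newtheorem{rema}[theo]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\ka}{\mathfrak{k}}
\newcommand{\pe}{\mathfrak{p}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Gt}{\widetilde{G}}
\newcommand{\Gz}{\widehat{G_0}}
\newcommand{\MH}{\mathcal{M}}
\newcommand{\Hi}{\mathcal{H}}
\newcommand{\Comp}{\mathcal{K}}
\newcommand{\low}[1]{\langle #1\rangle}
\newcommand{\norme}[1]{\Vert #1\Vert}

\title{A short proof of the continuity of the Mackey--Higson bijection}
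\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Afgoustidis and Aubert proved that the Mackey--Higson bijection, from the tempered dual of a real reductive group to the unitary dual of its Cartan motion group, is continuous. We give a short proof that needs no prior description of the topology of either dual. The same argument shows that the bijection is a piecewise homeomorphism.
\end{abstract}

\maketitle

\section{Introduction}

Throughout this note, $G$ consists of the real points of a connected reductive algebraic $\R$-group, $K$ is a maximal compact subgroup, and $\g=\ka\oplus\pe$ is the associated Cartan decomposition. The Cartan motion group is $G_0=K\ltimes\pe$. The tempered dual $\Gt$ of $G$ and the unitary dual $\Gz$ of $G_0$ carry their Fell topologies.

Following a suggestion of Mackey, and Higson's treatment of complex groups \cite{H08}, Afgoustidis constructed a bijection $\MH:\Gt\to\Gz$ that preserves lowest $K$-types \cite{A21}. He showed that it is a homeomorphism on each of the pieces obtained by prescribing the set of lowest $K$-types \cite{A19}. Afgoustidis and Aubert then proved that $\MH$ is continuous and that its inverse is not, trivial cases apart. Together these results form Theorem 1.1 of \cite{AA}.

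We shall prove that theorem in the following form. For $\tau\in\widehat K$, let $\Gt\low\tau\subset\Gt$ and $\Gz\low\tau\subset\Gz$ consist of the representations that have $\tau$ among their lowest $K$-types. For a finite set $\mathcal C\subset\widehat K$, let $\Gt[\mathcal C]$ and $\Gz[\mathcal C]$ consist of those whose set of lowest $K$-types equals $\mathcal C$.

\begin{theo}\label{main}\leavevmode
\begin{enumerate}[(a)]
\item The bijection $\MH:\Gt\to\Gz$ is continuous. If $G$ is not isomorphic to $G_0$, then $\MH^{-1}$ is not continuous.
\item For every $\tau\in\widehat K$, the map $\MH$ restricts to a homeomorphism $\Gt\low\tau\to\Gz\low\tau$. In particular, it restricts to a homeomorphism $\Gt[\mathcal C]\to\Gz[\mathcal C]$ for every finite set $\mathcal C\subset\widehat K$.
\end{enumerate}
\end{theo}

The proof of continuity in \cite{AA} starts from the decomposition of $C^*_r(G)$ given by Harish-Chandra's Plancherel theory, from the results of Delorme and Mili\v{c}i\'c on convergence in $\Gt$ \cite{Delorme,VIso}, and from Baggett's description of $\Gz$ \cite{Baggett}. It then follows Mackey parameters along successive subsequences as they approach the walls of a Weyl chamber. The piecewise homeomorphism is proved separately in \cite{A19}, by analyzing subquotients of the two group $C^*$-algebras. Afgoustidis and Clare have recently obtained a homeomorphism on larger pieces \cite[Theorem 3.1]{AC}. Their result contains (b), but its proof uses the continuity theorem of \cite{AA}.

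We go in the opposite direction, and use none of these topological results. The sets $\Gt\low\tau$ and $\Gz\low\tau$ are the images of one vector space $\fa^*$ under two maps $q$ and $q_0$, each of which picks out the summand containing $\tau$ in an induced representation. Induction in stages gives $\MH\circ q=q_0$. A single argument, based on the Riemann--Lebesgue lemma, shows that $q$ and $q_0$ are quotient maps and that $\Gt\low\tau$ is open. Thus $\MH$ is an embedding on each member of an open cover of $\Gt$. The substantial facts that we quote are the construction of $\MH$, its compatibility with lowest $K$-types, and Vogan's classification by lowest $K$-types. They make no mention of the Fell topology, and the earlier proofs rely on them too.

Several ingredients come from earlier work. Higson used multiplicity one of lowest $K$-types to control the topology of pieces of the duals \cite{H08}, and Afgoustidis extended this to real groups \cite{A19}. The pairing of induced representations of $G$ and $G_0$ in \S\ref{sec:cont}, and the idea of recovering $\MH$ by extracting a summand, come from the work of Higson--Rom\'an and Clare--Higson--Rom\'an on an embedding $C^*(G_0)\to C^*_r(G)$ \cite{HR,CHR}; the embedding itself is not needed here. Lemma \ref{RL} is well known for reductive groups (see \cite{CCH}), and Proposition \ref{family}(a) is in the spirit of Fell \cite{Fell}. The admissible analogues of $\Gt\low\tau$ and $\Gz\low\tau$ are studied algebraically in \cite{H11,Subag,GE}.

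Section \ref{sec:temp} contains the topological argument. In \S\ref{sec:motion} we recall the definition of $\MH$ and show that $\MH^{-1}$ is discontinuous. The rest of Theorem \ref{main} is proved in \S\ref{sec:cont}.

\section{Topology of induced families and of the tempered dual}\label{sec:temp}

\subsection{Families of induced representations}\label{sec:families}

The following setting covers both $G$ and $G_0$. Let $\Gamma$ be a unimodular Lie group, $K$ a compact subgroup, and $Q$ a closed subgroup with $\Gamma=KQ$. Assume that $Q=Q^1\rtimes A$, where $A=\exp\fa$ is a vector group. Each $\nu\in\fa^*$ defines a unitary character $e^{i\nu}$ of $Q$ that is trivial on $Q^1$, and hence on the compact group $K\cap Q$. Let $\sigma$ be a unitary representation of $Q$ whose restriction to $K\cap Q$ has finite multiplicities, and form the unitarily induced representations
\[ I(\nu)=\Ind_Q^\Gamma(\sigma\otimes e^{i\nu}),\qquad \nu\in\fa^*. \]
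By restricting functions to $K$, we realize them all on the Hilbert space $\Hi$ of $\Ind_{K\cap Q}^K(\sigma)$. The action of $K$ on $\Hi$ is independent of $\nu$, and has finite multiplicities by Frobenius reciprocity. Write $\Comp(\Hi)$ for the compact operators on $\Hi$.

Recall that the closed subsets of $\widehat\Gamma$ are the sets $\{\pi:\pi(J)=0\}$, where $J$ is a closed two-sided ideal of $C^*(\Gamma)$ \cite[\S\S3.1, 18.1]{Dixmier}. For example, \emph{the representations that contain a given $K$-type $\tau$ form an open set}: the others are those that vanish on all the convolutions $\overline{\operatorname{tr}\tau}*f$ with $f\in C_c(\Gamma)$.

\begin{lemm}\label{RL}
For every $f\in C^*(\Gamma)$, the function $\nu\mapsto I(\nu)(f)$ belongs to $C_0(\fa^*,\Comp(\Hi))$.
\end{lemm}

\begin{proof}
Since $\norme{I(\nu)(f)}\le\norme f$, we may assume by density that $f\in C_c(\Gamma)$ is left and right $K$-finite. Then $I(\nu)(f)=E\,I(\nu)(f)\,E$, where $E$ is the projection onto a finite sum of $K$-isotypical subspaces, independent of $\nu$. As $E$ has finite rank, it is enough to consider matrix entries.

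In the coordinates $(u,x)\in K\times Q\mapsto ux$, Haar measure on $\Gamma$ is $du\,dx$, with $dx$ a right Haar measure on $Q$ \cite[Theorem 8.32]{Knapp}. A vector $\xi\in\Hi$ extends to $\Gamma$ by $\xi(ux)=\delta(x)^{-1/2}e^{-i\nu}(x)\sigma(x)^{-1}\xi(u)$, where $\delta$ is the modular character that makes the induction unitary. So for $\xi,\eta\in\Hi$,
\[ \langle I(\nu)(f)\xi,\eta\rangle=\int_Q e^{-i\nu}(x)\left[\delta(x)^{-1/2}\int_{K\times K}f(kx^{-1}u^{-1})\,\langle\sigma(x)^{-1}\xi(u),\eta(k)\rangle\,du\,dk\right]dx. \]
The bracket is a bounded, compactly supported function of $x$ that does not depend on $\nu$. Integrating first over $Q^1$ exhibits the right-hand side as the Fourier transform of an integrable function on $\fa$. It therefore lies in $C_0(\fa^*)$.
\end{proof}

For $F\subset\fa^*$, let $Z(F)\subset\widehat\Gamma$ be the set of classes of irreducible subrepresentations of the $I(\nu)$, $\nu\in F$.

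\begin{prop}\label{family}\leavevmode
\begin{enumerate}[(a)]
\item If $F$ is closed in $\fa^*$, then $Z(F)$ is closed in $\widehat\Gamma$.
\item Suppose $\tau\in\widehat K$ has multiplicity one in $\Hi$. Then each $I(\nu)$ has exactly one irreducible subrepresentation $q(\nu)$ that contains $\tau$, and $q:\fa^*\to\widehat\Gamma$ is a quotient map onto the subspace $q(\fa^*)$.
\end{enumerate}
\end{prop}

\begin{proof}
(a) Lemma \ref{RL} gives a morphism $\Phi:C^*(\Gamma)\to C_0(F,\Comp(\Hi))$, and every member of $Z(F)$ vanishes on $\ker\Phi$. Conversely, if $\pi\in\widehat\Gamma$ vanishes on $\ker\Phi$, then it is an irreducible representation of the image of $\Phi$. An irreducible representation of a $C^*$-subalgebra is contained in the restriction of an irreducible representation of the ambient algebra \cite[2.10.2]{Dixmier}, and the irreducible representations of $C_0(F,\Comp(\Hi))$ are the evaluations at points of $F$ \cite[10.4.4]{Dixmier}. Hence $\pi\in Z(F)$.

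(b) Let $q(\nu)$ be the closed subrepresentation of $I(\nu)$ generated by the $\tau$-isotypical subspace $\Hi_\tau$. If $q(\nu)$ is an orthogonal sum of two invariant subspaces, then by multiplicity one, one of them contains $\Hi_\tau$ and is all of $q(\nu)$. So $q(\nu)$ is irreducible. Any irreducible subrepresentation containing $\tau$ contains $\Hi_\tau$, and thus equals $q(\nu)$.

If $J$ is an ideal of $C^*(\Gamma)$, the vectors killed by $I(\nu)(J)$ form a closed invariant subspace. So $q(\nu)(J)=0$ if and only if $I(\nu)(J)\Hi_\tau=0$, which is a closed condition on $\nu$ by Lemma \ref{RL}. Hence $q$ is continuous. Finally, the uniqueness of $q(\nu)$ gives $q(F)=Z(F)\cap q(\fa^*)$. By (a), the continuous surjection $q:\fa^*\to q(\fa^*)$ is closed, so it is a quotient map.
\end{proof}

\subsection{Vogan's classification by lowest $K$-types}

We return to $G$. Fix a $G$-invariant symmetric bilinear form on $\g$ that is positive definite on $\pe$, negative definite on $\ka$, and makes these two subspaces orthogonal. For $\tau\in\widehat K$, put $\norme\tau=\norme{\lambda+2\rho_c}$, where $\lambda$ is any highest weight of $\tau$ and $2\rho_c$ is the sum of the positive roots of $\ka$. Only finitely many $K$-types have norm below a given bound. The \emph{lowest $K$-types} of a representation of $G$ or $G_0$ are its $K$-types of least norm, and we call that norm its \emph{height}.

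In a Langlands decomposition $P=MAN$ of a parabolic subgroup, we always take $MA$ stable under the Cartan involution, so that $\fa\subset\pe$.

\begin{theo}[Vogan]\label{vogan}
Let $\tau\in\widehat K$. There are a parabolic subgroup $P=MAN$ of $G$ and a discrete series representation $\sigma$ of $M$ such that the tempered representations $I(\nu)=\Ind_P^G(\sigma\otimes e^{i\nu})$, $\nu\in\fa^*$, have the following properties:
\begin{enumerate}[(i)]
\item $\tau$ is a lowest $K$-type of $I(\nu)$, and occurs with multiplicity one;
\item every irreducible summand of $I(\nu)$ contains a lowest $K$-type of $I(\nu)$;
\item every member of $\Gt\low\tau$ is a summand of $I(\nu)$ for some $\nu\in\fa^*$.
\end{enumerate}
\end{theo}

This is the tempered case of the classification in \cite[\S\S6.5--6.6]{V81}; see also \cite{V79} for connected groups. (That $\nu$ can be taken real in (iii) comes from the theorem of Harish-Chandra and Langlands that every irreducible tempered representation embeds in one unitarily induced from a discrete series.) For each $\tau$ we fix such a family, and call it \emph{the family attached to $\tau$}. It fits \S\ref{sec:families}, with $Q=P$, $Q^1=MN$, and $\sigma$ extended trivially to $AN$.

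\subsection{An open cover of $\Gt$}

\begin{prop}\label{open}
For every $\tau\in\widehat K$, the set $\Gt\low\tau$ is open in $\Gt$.
\end{prop}

\begin{proof}
For $\tau'\in\widehat K$, let $Z_{\tau'}$ be the set $Z(\fa^*)$ for the family attached to $\tau'$. It is closed by Proposition \ref{family}(a). By Theorem \ref{vogan}, it contains $\Gt\low{\tau'}$ and all its members have height $\norme{\tau'}$. Therefore
\[ \Gt\low\tau=\{\pi\in\Gt:\pi\text{ contains }\tau\}\ \setminus\bigcup_{\norme{\tau'}<\norme\tau}Z_{\tau'}, \]
which is an open set with finitely many closed sets removed.
\end{proof}

\section{The motion group dual and the Mackey--Higson bijection}\label{sec:motion}

\subsection{Mackey parameters}

A \emph{Mackey parameter} is a pair $(\chi,\mu)$, where $\chi\in\pe^*$ and $\mu$ is an irreducible representation of its stabilizer $K_\chi$ in $K$. Extend $\chi$ by zero on $\ka$. Its stabilizer $L_\chi$ in $G$ is the Levi factor of a parabolic subgroup $P_\chi=L_\chi N_\chi$. It has $K_\chi$ as a maximal compact subgroup, and it has a unitary character $e^{i\chi}:k\exp X\mapsto e^{i\chi(X)}$, where $k\in K_\chi$ and $X\in\mathfrak l_\chi\cap\pe$.

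An irreducible tempered representation has \emph{real infinitesimal character} when it is a summand of some $\Ind_{MAN}(\sigma\otimes 1)$, with $\sigma$ in the discrete series of $M$. Such a representation of $L_\chi$ has a single lowest $K_\chi$-type, and every $\mu\in\widehat{K_\chi}$ arises in this way from exactly one of them, denoted by $\mathbf V_{L_\chi}(\mu)$ \cite[Theorem 1.2]{V07}. Set
\[ \mathbf M(\chi,\mu)=\Ind_{P_\chi}^G\big(\mathbf V_{L_\chi}(\mu)\otimes e^{i\chi}\big),\qquad \mathbf M_0(\chi,\mu)=\Ind_{K_\chi\ltimes\pe}^{G_0}\big(\mu\otimes e^{i\chi}\big). \]

\begin{theo}[{Afgoustidis \cite[\S3.2 and Proposition 4.1]{A21}}]\label{bijection}
These representations are irreducible, and $\mathbf M(\chi,\mu)\mapsto\mathbf M_0(\chi,\mu)$ is a well-defined bijection $\MH:\Gt\to\Gz$. For every $\pi\in\Gt$, the representations $\pi$ and $\MH(\pi)$ have the same lowest $K$-types.
\end{theo}

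Thus $\MH$ maps $\Gt\low\tau$ onto $\Gz\low\tau$, and $\Gt[\mathcal C]$ onto $\Gz[\mathcal C]$.

\subsection{Discontinuity of the inverse}

The family of representations in the next proof is the one used for the same purpose in \cite{AA}.

\begin{prop}\label{disco}
If $G$ is not isomorphic to $G_0$, then $\MH^{-1}$ is not continuous.
\end{prop}

\begin{proof}
If $[\ka,\pe]=0$, invariance of the bilinear form gives $[\pe,\pe]=0$. Then $\pe$ is central in $\g$, so it is fixed by $G$, which lies in a connected complex group. In that case $(k,X)\mapsto k\exp X$ is an isomorphism $G_0\to G$.

We may therefore choose $\chi\in\pe^*$ that is not fixed by the identity component $K^0$. Then $L^2(K/K_\chi)$ contains a $K$-type $\tau$ that is nontrivial on $K^0$. It has a highest weight $\lambda\neq0$, and $\lambda$ is dominant, so $\norme\tau>\norme{2\rho_c}=\norme{\mathbf 1}$.

Apply Lemma \ref{RL} with $\Gamma=G_0$, $Q=K_\chi\ltimes\pe$, $Q^1=K_\chi\ltimes\ker\chi$ and $\sigma=\mathbf 1$. For $t\ne0$ we have $I(t\chi)=\mathbf M_0(t\chi,\mathbf 1)$, while $I(0)=L^2(K/K_\chi)$ contains $\mathbf M_0(0,\tau)$. By the lemma, $I(0)$ vanishes on any ideal on which all the $I(t\chi)$, $t\ne0$, vanish. So the point $\mathbf M_0(0,\tau)$ of $\Gz\low\tau$ is in the closure of $\{\mathbf M_0(t\chi,\mathbf 1):t\neq0\}$. These representations contain the trivial $K$-type, so none of them is in $\Gz\low\tau$. Hence $\Gz\low\tau$ is not open, although it is the preimage under $\MH^{-1}$ of the open set $\Gt\low\tau$.
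\end{proof}

\section{Continuity of the bijection}\label{sec:cont}

\begin{theo}\label{continuity}
For every $\tau\in\widehat K$, the bijection $\MH:\Gt\low\tau\to\Gz\low\tau$ is a homeomorphism. The map $\MH:\Gt\to\Gz$ is continuous.
\end{theo}

Together with Proposition \ref{disco}, this gives Theorem \ref{main}. Indeed, $\Gt[\mathcal C]\subset\Gt\low\tau$ for any $\tau\in\mathcal C$, while $\Gt[\emptyset]$ and $\Gz[\emptyset]$ are empty.

\subsection{Comparison of two induced families}

Fix $\tau$, and let $I(\nu)=\Ind_{P}^G(\sigma\otimes e^{i\nu})$ be the family attached to it, with $P=MAN$. Put $K_M=K\cap M=K\cap P$. View $\fa^*$ as a subspace of $\pe^*$, extending linear forms by zero on the orthogonal complement $\fa^\perp$ of $\fa$ in $\pe$. Define representations of $G_0$ by
\[ I_0(\nu)=\Ind_{K_M\ltimes\pe}^{G_0}\big(\sigma|_{K_M}\otimes e^{i\nu}\big),\qquad\nu\in\fa^*. \]
This family fits \S\ref{sec:families}, with $Q=K_M\ltimes\pe$ and $Q^1=K_M\ltimes\fa^\perp$. Because we have induced the whole of $\sigma|_{K_M}$, the representations $I(\nu)$ and $I_0(\nu)$ have the same restriction to $K$. In particular, $\tau$ has multiplicity one in both.

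\begin{lemm}\label{stages}
If $\pi$ is an irreducible summand of $I(\nu)$, then $\MH(\pi)$ is a summand of $I_0(\nu)$.
\end{lemm}

\begin{proof}
The group $L_\nu$ contains $MA$, and $P\cap L_\nu$ is a parabolic subgroup of $L_\nu$ with Levi factor $MA$. Put $\varpi=\Ind_{P\cap L_\nu}^{L_\nu}(\sigma\otimes1)$, so that $\varpi|_{K_\nu}\simeq\Ind_{K_M}^{K_\nu}(\sigma|_{K_M})$. By a classical result of Harish-Chandra, the class of $I(\nu)$ does not change if we replace $P$ by another parabolic subgroup with Levi factor $MA$, such as $(P\cap L_\nu)N_\nu$. Since $e^{i\nu}$ is a character of both $L_\nu$ and $K_\nu\ltimes\pe$, induction in stages gives
\[ I(\nu)\simeq\Ind_{P_\nu}^G\big(\varpi\otimes e^{i\nu}\big),\qquad I_0(\nu)\simeq\Ind_{K_\nu\ltimes\pe}^{G_0}\big(\varpi|_{K_\nu}\otimes e^{i\nu}\big). \]
Now $\varpi$ is a finite sum of irreducible tempered representations with real infinitesimal character, say $\varpi=\bigoplus_j\mathbf V_{L_\nu}(\mu_j)$. By the first formula, the irreducible summands of $I(\nu)$ are the $\mathbf M(\nu,\mu_j)$. Each $\mu_j$ occurs in $\varpi|_{K_\nu}$, so by the second formula $\mathbf M_0(\nu,\mu_j)$ is a summand of $I_0(\nu)$.
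\end{proof}

\subsection{Proof of Theorem \ref{continuity}}

Let $q(\nu)$ and $q_0(\nu)$ be the irreducible summands of $I(\nu)$ and $I_0(\nu)$ that contain $\tau$. By Theorem \ref{vogan}(i) and (iii), we have $q(\fa^*)=\Gt\low\tau$. The representation $\MH(q(\nu))$ contains $\tau$ by Theorem \ref{bijection}, and it is a summand of $I_0(\nu)$ by Lemma \ref{stages}. Hence
\begin{equation}\label{key}
\MH\circ q=q_0,
\end{equation}
and in particular $q_0(\fa^*)=\Gz\low\tau$. By Proposition \ref{family}(b), both $q:\fa^*\to\Gt\low\tau$ and $q_0:\fa^*\to\Gz\low\tau$ are quotient maps. Since $\MH\circ q=q_0$ and $\MH^{-1}\circ q_0=q$ are continuous, $\MH:\Gt\low\tau\to\Gz\low\tau$ is a homeomorphism.

The sets $\Gt\low\tau$, $\tau\in\widehat K$, cover $\Gt$ and are open by Proposition \ref{open}. So $\MH$ is continuous. \qed

\subsection{Remarks}

The proof of Theorem \ref{main} is complete, and does not depend on the following comments.

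\begin{rema}
The theorem of Afgoustidis and Clare \cite[Theorem 3.1]{AC} follows at once. Let $\Gt(R)$ and $\Gz(R)$ be the sets of representations of height $R$. If $\norme\tau=R$, then $\Gz\low\tau$ consists of the members of $\Gz(R)$ that contain $\tau$, so it is open in $\Gz(R)$. These sets cover $\Gz(R)$, so $\MH:\Gt(R)\to\Gz(R)$ is a homeomorphism.
\end{rema}

\begin{rema}
It matters in \eqref{key} that we identify a summand of the single representation $I_0(\nu)$, because $\chi$ and the lowest $K$-types do not determine $\mu$ in general. Take $G=\mathrm{SL}(2,\C)$, $\chi\ne0$, and a nontrivial character $\mu$ of the circle $K_\chi$. Then $(\chi,\mu)$ and $(\chi,\mu^{-1})$ are not conjugate, yet $\Ind_{K_\chi}^K(\mu)\simeq\Ind_{K_\chi}^K(\mu^{-1})$. So the disjointness of lowest $K$-types, as quoted in the last lemma of the arXiv version of \cite{AA}, needs an additional hypothesis. We have used no such statement.
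\end{rema}

\begin{rema}
The last assertion of Theorem \ref{bijection} needs no such statement either. Write $r(\pi)$ for the norm of the real part of the infinitesimal character of $\pi$. Vogan's comparison of lowest and lambda-lowest $K$-types \cite[\S\S5.4, 6.5]{V81} says that if $\tau$ occurs in $\pi\in\Gt$, then $r(\pi)\le r(\mathbf V_G(\tau))$, with equality exactly when $\tau$ is lowest in $\pi$. Let $\tau$ be a lowest $K$-type of $\mathbf M(\chi,\mu)$. It occurs in $\Ind_{K_\chi}^K(\mu')$ for some $K_\chi$-type $\mu'$ of $\mathbf V_{L_\chi}(\mu)$, and hence in $\mathbf M(\chi,\mu')$. So
\[ r(\mathbf V_{L_\chi}(\mu'))=r(\mathbf M(\chi,\mu'))\le r(\mathbf V_G(\tau))=r(\mathbf M(\chi,\mu))=r(\mathbf V_{L_\chi}(\mu)), \]
and the same result for $L_\chi$ forces $\mu'=\mu$. Thus $\tau$ occurs in $\mathbf M_0(\chi,\mu)$. As every $K$-type of $\mathbf M_0(\chi,\mu)$ occurs in $\mathbf M(\chi,\mu)$, the two have the same lowest $K$-types.
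\end{rema}

\end{document}
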